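# The Chabauty space of a nilpotent Lie group and Hilbert's tenth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed subgroups of a locally compact group $G$ are the points of a compact space $\mathcal C(G)$. For the 3-dimensional Heisenberg group, Bridson, de la Harpe and Kleptsyn showed that this space is connected and that the lattices are dense in it. We characterise the simply connected nilpotent Lie groups with the first property, and the connected Lie groups with the second. Both criteria are arithmetic, and we show that this cannot be avoided. No algorithm decides whether the lattices of a nilpotent Lie group, given by rational structure constants, are dense among its cocompact closed subgroups. An algorithm deciding whether $\mathcal C(G)$ is connected, for nilpotent groups with structure constants in $\mathbf Q(\sqrt2)$, would solve Hilbert's tenth problem over $\mathbf Q$.

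## 1. Introduction

Let $G$ be a Lie group. We write $\mathcal C(G)$ for the set of its closed subgroups with the *Chabauty topology*. This space is compact and metrisable. A sequence $(C_j)$ converges to $C$ when every point of $C$ is a limit of points $x_j\in C_j$, and every accumulation point of a sequence $x_j\in C_j$ lies in $C$. Two subspaces will concern us: the *space of lattices* $\mathcal L(G)$ and the *space of cocompact closed subgroups* $\mathcal K(G)$. If $G$ is connected then $\mathcal K(G)$ is open [BrHK–09, Proposition 3.4], and if $G$ is moreover nilpotent then it contains $\mathcal L(G)$.

The topology was introduced in [Chaba–50] for the needs of the geometry of numbers, and few of the spaces $\mathcal C(G)$ have been described. Hubbard and Pourezza showed that $\mathcal C(\mathbf R^2)$ is a 4-sphere [HubPo–79]. Kloeckner studied $\mathcal C(\mathbf R^n)$ [Kloec–09], and Cornulier determined the locally compact abelian groups for which $\mathcal C(G)$ is connected [Cornu–11]. Our starting point is the following non-abelian result.

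**1.1. Theorem (Bridson, de la Harpe and Kleptsyn [BrHK–09]).** *If $G$ is the 3-dimensional Heisenberg group, then $\mathcal C(G)$ is arc-connected and $\mathcal L(G)$ is dense in it.*

De la Harpe then asked for which unimodular connected Lie groups $\mathcal L(G)$ is dense in $\mathcal C(G)$ [Harpe–08, § VI.4]. Such a group is a limit of discrete subgroups, and this is known to force nilpotency [Toyam–49], [Kuran–51].

<center>* * * * * * * * * * * * *</center>

Our aim is to find out what becomes of Theorem 1.1 in an arbitrary nilpotent Lie group. As a first illustration, we check the following in Section 2.

**1.2. Proposition.** *(i) If $G$ is the product of $\mathbf R^n$ and a free nilpotent Lie group of class 2, then $\mathcal L(G)$ is dense in $\mathcal C(G)$.*

*(ii) There is a simply connected nilpotent Lie group of class 2 and dimension 12 which has lattices, and in which some cocompact closed subgroup is not a limit of lattices.*

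**Some notation.** Unless otherwise stated, $G$ and $H$ are simply connected nilpotent Lie groups. We identify them with their Lie algebras by the exponential map, so that closed connected subgroups are subalgebras and continuous homomorphisms are linear. A *$\mathbf Q$-form* of $G$ is a Lie $\mathbf Q$-subalgebra $G_{\mathbf Q}$ with $G=G_{\mathbf Q}\otimes\mathbf R$.

We denote by $\mathcal E(G,H)$ the set of pairs $(L,\pi)$, where $L$ is a closed connected subgroup of $G$ and $\pi:L\to H$ is a continuous epimorphism. By passing to graphs, we view it as a semi-algebraic subset of the Grassmannians of $G\oplus H$.

Let $C\in\mathcal C(G)$, with identity component $C^0$. Its *hull* $L$ is the smallest closed connected subgroup containing it. Then $\Gamma=C/C^0$ is a lattice in $H=L/C^0$, and

$$C=\pi^{-1}(\Gamma),\qquad (L,\pi)\in\mathcal E(G,H).\tag{1.1}$$

The *rank* of $C$ is $\dim H$. Its *deformation class* is the set of subgroups $\pi'^{-1}(\Gamma)$, where $(L',\pi')$ ranges over the connected component of $(L,\pi)$ in $\mathcal E(G,H)$.

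Let $H_{\mathbf Q}$ be the $\mathbf Q$-span of $\Gamma$. A pair $(L',\pi')$ is *rational* if, for some $\mathbf Q$-form $G_{\mathbf Q}$, the set $L'\cap G_{\mathbf Q}$ spans $L'$ and is mapped by $\pi'$ into $H_{\mathbf Q}$. The $\mathbf Q$-form may depend on the pair.

**1.3. Theorem.** *Let $G$ be a simply connected nilpotent Lie group.*

*(i) A closed subgroup $C$, written as in (1.1), is a limit of lattices if and only if $(L,\pi)$ is a limit of rational pairs.*

*(ii) The space $\mathcal C(G)$ is disconnected if and only if some closed subgroup of positive rank has a compact deformation class.*

Corollary 4.4 extends (i) to a necessary and sufficient condition for $\mathcal L(G)$ to be dense in $\mathcal C(G)$, valid for every connected Lie group. Our main results show how much arithmetic these criteria contain.

**1.4. Theorem.** *There is an algorithm which associates with each $f\in\mathbf Z[x_1,\dots,x_n]$ a simply connected nilpotent Lie group $G_f$, given by rational structure constants, such that the following are equivalent:*

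*(i) $\mathcal L(G_f)$ is dense in $\mathcal K(G_f)$;*

*(ii) lattices are dense in some neighbourhood of the point $G_f$ of $\mathcal C(G_f)$;*

*(iii) $f$ has no zero in $\mathbf Z^n$.*

*Consequently, no algorithm decides whether the lattices of such a group are dense among its cocompact closed subgroups. This remains true for the groups of dimension at most some fixed bound.*

**1.5. Theorem.** *There is an algorithm which associates with each $f\in\mathbf Z[x_1,\dots,x_n]$ a simply connected nilpotent Lie group $G'_f$, given by structure constants in $\mathbf Q(\sqrt2)$, such that $\mathcal C(G'_f)$ is connected if and only if $f$ has no zero in $\mathbf Q^n$.*

By contrast, Tarski's theorem decides all first-order properties of the real structure constants, for example whether two such groups are isomorphic.

Two limitations should be noted. Theorem 1.4 concerns the open set $\mathcal K(G)$; we do not determine whether density in the whole of $\mathcal C(G)$ is decidable. Theorem 1.5 is a reduction, so that it gives undecidability as soon as Hilbert's tenth problem over $\mathbf Q$ is undecidable. The undecidability in Theorem 1.4 is unconditional.

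Theorem 1.3.i is proved in Section 4. Section 5 provides the groups used in Section 6 (for Theorem 1.4) and in Section 7 (for Theorem 1.5, after the proof of Theorem 1.3.ii).

## 2. First examples

We prove Proposition 1.2, granting Theorem 1.3.i.

(i) Let $(L,\pi)$ be as in (1.1). Choose $x_1,\dots,x_j\in L$ projecting to a basis of the image of $L$ in $G/Z(G)$. They generate a free nilpotent algebra of class 2, and $L$ is the direct sum of this algebra and a subspace $A\subset Z(G)$.

Perturb the $x_i$ to rational vectors, and a basis of $A$ to rational central vectors. Perturb their images under $\pi$ to vectors of $H_{\mathbf Q}$, keeping the images of $A$ central. This defines a rational pair close to $(L,\pi)$.

(ii) Let $M$ be the companion matrix of $X^5-X-1$, a polynomial with Galois group $S_5$. Set $G=(\mathbf R^5\oplus\mathbf R^5)\oplus\mathbf R^2$, with $\mathbf R^2$ central and

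$$[(u,v),(u',v')]=\big(u\cdot v'-u'\cdot v,\ Mu\cdot v'-Mu'\cdot v\big).$$

A linear form on $[G,G]$ defines an alternating form on $G/[G,G]$. The degenerate ones make up a set $\Theta\subset\mathbf P^1(\mathbf C)$, which is identified with the set of roots.

The projective symmetries of $\Theta$ form a subgroup of $S_5$, which is normal because of the Galois action. Its point stabilisers are cyclic, so it is trivial. Hence any $\gamma\in PGL_2(\mathbf C)$ for which $\gamma\Theta$ is stable under $\operatorname{Aut}(\mathbf C)$ lies in $PGL_2(\mathbf Q)$. Since $\Theta$ is defined over $\mathbf Q$ for every $\mathbf Q$-form of $G$, there is no $\mathbf Q$-form for which a point of $\Theta$ is rational.

Let $H$ be the quotient of $G$ by the kernel of the linear form given by the real root. It is the product of $\mathbf R^2$ and the 9-dimensional Heisenberg group, so it has a lattice $\Gamma$. An epimorphism $G\to H$ restricts on $[G,G]$ to a point of $\Theta$, and therefore is never rational. Thus the inverse image of $\Gamma$ is not a limit of lattices. $\square$

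## 3. A reminder concerning nilpotent Lie groups

We use the following results of Malcev. For the first three, see [Raghu–72, Chapter II]; for the last, see [Malce–58].

- **(3.a)** A closed subgroup $C$ is cocompact in its hull and spans it as a vector space, and $C^0$ is normal in the hull. A proper closed connected subgroup is never cocompact.
- **(3.b)** A homomorphism from a lattice of $G$ to $H$ extends uniquely to a continuous homomorphism $G\to H$.
- **(3.c)** The $\mathbf Q$-span of a lattice is a $\mathbf Q$-form. A $\mathbf Q$-form is a subgroup, and each of its finitely generated subgroups is contained in a lattice.
- **(3.d)** Every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index.

Fix a Euclidean norm on $G$. A *ball* is an open ball centred at the identity for this norm.

**3.1. Lemma.** *For each $R>0$ there is a ball $U$ with the following property. Let $L$ be a closed connected subgroup of $G$ and $\Delta$ a subgroup of $L$. Suppose that $L$ is generated, as a Lie algebra, by elements of $\Delta[L,L]$ of norm at most $R$. Then $L=\Delta(U\cap L)$, and $\Delta$ is generated by $\Delta\cap UU^{-1}$.*

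*Proof.* Let $(L^{(i)})$ be the lower central series of $L$. The space $L^{(i)}/L^{(i+1)}$ has a basis represented by $i$-fold group commutators $y_1,\dots,y_k$ of the given generators. Each of these is congruent modulo $L^{(i+1)}$ to an element of $\Delta$. Hence $L^{(i)}\subset\Delta L^{(i+1)}K_i$, where

$$K_i=\{y_1^{t_1}\cdots y_k^{t_k}\mid 0\le t_1,\dots,t_k\le1\}.$$

It follows that $L=\Delta\cdots K_2K_1$, and the product of the $K_i$ is bounded in terms of $R$ and $G$ only. The last assertion follows from the connectedness of $L$. $\square$

We also record a fact of linear algebra. If $(L_j,\pi_j)\to(L,\pi)$ in $\mathcal E(G,H)$, then for large $j$ there are linear automorphisms $A_j$ of the vector space $G$ such that

$$A_j\to\operatorname{id},\qquad A_jL=L_j,\qquad \pi_jA_j=\pi\ \text{ on }L.\tag{3.1}$$

In particular, $\pi^{-1}(\Gamma)$ depends continuously on $(L,\pi)$.

## 4. Closed subgroups near a given one

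### 4.I. The local description

Following a cocompact subgroup under perturbation by means of a presentation is an idea which goes back to Weil and Macbeath. For results related to the next one, see [GelLe–18] for uniform lattices and [Kloec–09] for $\mathbf R^n$.

**4.1. Proposition.** *Let $C=\pi^{-1}(\Gamma)$ be as in (1.1), and let $C_j\to C$. For large $j$ there are pairs $(L_j,\pi_j)\in\mathcal E(G,H)$, converging to $(L,\pi)$, such that $C_j\cap L_j$ is cocompact in $L_j$ and*

$$\pi_j(C_j\cap L_j)=\Gamma,\qquad C_j^0\subset\ker\pi_j .$$

*If a finitely generated group $Z$ lies in all the $C_j$, we can arrange that $Z\subset L_j$ and $\pi_j=\pi$ on $Z$.*

*Proof.* Choose $x_1,\dots,x_s\in C$ which span $L$, whose images generate $\Gamma$, and which include generators of $Z$. Choose $x_{i,j}\in C_j$ converging to $x_i$, with $x_{i,j}=x_i$ if $x_i\in Z$. Let $L_j$ be the subalgebra generated by the $x_{i,j}$ and an orthonormal basis of $C_j^0$, and set $\Delta_j=C_j\cap L_j$. By Lemma 3.1 there is a ball $U$, which we take to contain all the $x_{i,j}$, such that $L_j=\Delta_j(U\cap L_j)$.

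A limit $L_\infty$ of a subsequence of $(L_j)$ is a subalgebra with $L\subset L_\infty\subset C\overline U$. Thus $L$ is cocompact in $L_\infty$, and so equal to it. Therefore $L_j\to L$.

The group $\Delta_j$ acts on the simply connected space $L_j$, and the translates of the convex open set $U_j=U\cap L_j$ cover this space. By Macbeath's theorem [Macbe–64], $\Delta_j$ has a presentation with generating set

$$S_j=\{x\in\Delta_j\mid xU_j\cap U_j\ne\emptyset\}$$

and with relations of the form $x\cdot y=z$, where $x,y,z\in S_j$.

For $x\in S_j$, choose a point $\bar x\in C$ nearest to $x$ and set $\varphi_j(x)=\pi(\bar x)$. The sets $S_j$ are uniformly bounded, $C_j\to C$, and $\pi$ is locally constant on $C$. So $\varphi_j$ respects the relations for large $j$: otherwise we could extract convergent sequences of counterexamples, and $\pi$ would fail to be multiplicative on their limits.

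Thus $\varphi_j$ extends to a homomorphism $\Delta_j\to\Gamma$. It is trivial near the identity, hence on $\Delta_j^0=C_j^0$. For large $j$ it maps $x_{i,j}$ to $\pi(x_i)$, so it is onto. By (3.a) and (3.b) it extends to an epimorphism $\pi_j:L_j\to H$. The graph of $\pi_j$ has dimension $\dim L$ and contains the points $(x_{i,j},\pi(x_i))$, so it converges to the graph of $\pi$. $\square$

**4.2. Corollary.** *For large $j$, the rank of $C_j$ is at least that of $C$. In case of equality, $C_j=\pi_j^{-1}(\Gamma)$, and $C_j$ and $C$ have the same deformation class.*

*Proof.* The hull of $C_j$ contains $L_j$, and $C_j^0\subset\ker\pi_j$. If the ranks agree, both inclusions are equalities. The components of the semi-algebraic set $\mathcal E(G,H)$ are open. $\square$

### 4.II. Limits of lattices

Theorem 1.3.i is the case $Z=\{e\}$ of the following result.

**4.3. Proposition.** *Let $Z$ be a discrete central subgroup of $G$ contained in $C=\pi^{-1}(\Gamma)$. Then $C$ is a limit of lattices containing $Z$ if and only if*

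*$(*)$ $(L,\pi)$ is a limit of pairs $(L',\pi')$ which are rational for $\mathbf Q$-forms containing $Z$, and for which $Z\subset L'$ and $\pi'=\pi$ on $Z$.*

*Proof.* Suppose that lattices $C_j\supset Z$ converge to $C$. Let $G_{\mathbf Q}$ be the $\mathbf Q$-span of $C_j$, and apply Proposition 4.1. As $C_j\cap L_j$ is a lattice in $L_j$, its $\mathbf Q$-span is $G_{\mathbf Q}\cap L_j$. Hence $(L_j,\pi_j)$ is rational, and $(*)$ holds.

For the converse, by (3.1) it suffices to approximate $\pi'^{-1}(\Gamma)$ when $(L',\pi')$ is as in $(*)$. The fibres of $\pi'$ over $\Gamma$ are rational affine subspaces, so the countable group $\pi'^{-1}(\Gamma)\cap G_{\mathbf Q}$ is dense in $\pi'^{-1}(\Gamma)$. Therefore $\pi'^{-1}(\Gamma)$ is the limit of an increasing sequence of finitely generated subgroups of $G_{\mathbf Q}$ containing $Z$. By (3.c) and (3.d), each of these is the intersection, hence the limit, of a decreasing sequence of lattices. $\square$

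**4.4. Corollary.** *Let $G_1$ be any connected Lie group. Then $\mathcal L(G_1)$ is dense in $\mathcal C(G_1)$ if and only if $G_1=G/Z$, with $G$ simply connected nilpotent and $Z$ discrete central, and $(*)$ holds for every closed subgroup of $G$ containing $Z$.*

*Proof.* There is an identity neighbourhood $\Omega$ in $G_1$ whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup [Raghu–72, Theorem 8.16]. If $G_1$ is a limit of discrete subgroups, commutators of length $\dim G_1+1$ are therefore trivial on the interior of $\Omega$, and $G_1$ is nilpotent.

Taking inverse images identifies $\mathcal C(G/Z)$ with the space of closed subgroups of $G$ containing $Z$, and lattices correspond to lattices. Proposition 4.3 now applies. $\square$

## 5. Some quotients of free nilpotent Lie algebras

Central quotients of free nilpotent algebras are a classical means of realising prescribed linear data; compare [BryGr–86]. Here we use them to realise the action of a torus on subspaces of a representation. The word *rational* refers to the standard bases.

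Let $T=(\mathbf R^*)^N$, with $N\ge1$, act on $W=\mathbf R^k$ by $(\tau\xi)_i=\tau^{w_i}\xi_i$, where $w_i\in\mathbf N^N$. Let $V=\mathbf R^{N+2}$, with basis $(e_i)$ and coordinates $v_1,\dots,v_N,s,t$. Write $\ell_1,\dots,\ell_{N+3}$ for the forms $v_1,\dots,v_N,s,t,s+t$, and set $\delta(\tau)=\operatorname{diag}(\tau,1,1)\in GL(V)$.

Choose $d\ge3$ with $d\ge i+|w_i|$ for all $i$. For $\xi\in W$, set

$$P_\xi=\prod_{j=1}^{N+3}\ell_j^{\,j(d+1)}\cdot\sum_{i=1}^k\xi_i\,v^{w_i}s^i\,t^{\,d-i-|w_i|}.\tag{5.1}$$

Let $c-2$ be the common degree of these polynomials. Let $F=F_1\oplus\dots\oplus F_c$ be the free nilpotent Lie algebra of class $c$ on $F_1=V$, with its action of $GL(V)$.

**5.1. Lemma.** *There is a rational linear injection $\xi\mapsto\lambda_\xi$ from $W$ into the dual of $F_c$ with the following properties, in which $g\in GL(V)$.*

*(i) $\lambda_\xi\circ\delta(\tau)=\chi(\tau)\lambda_{\tau\xi}$, for a character $\chi$ of $T$.*

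*(ii) If $\lambda\ne0$ is rational and $\lambda\circ g=\lambda_\xi$, then $g=\rho h\delta(\tau)$ with $\rho\in\mathbf R^*$, $h$ rational and $\tau\in T$.*

*(iii) If $\eta\ne0$ and $\lambda_\eta\circ g=\lambda_\xi$, then $g=\rho\delta(\tau)$ with $\rho\in\mathbf R^*$ and $\tau\in T$.*

*(iv) Each $\lambda_\xi$ vanishes on the brackets of $c$ basis vectors in which some vector occurs at least $c-3$ times.*

*Proof.* Let the abelian Lie algebra $V$ act on $SV\otimes V$ by multiplication on the symmetric algebra $SV$. The map $x\mapsto(x,1\otimes x)$ extends to a homomorphism from the free Lie algebra on $V$ to $V\ltimes(SV\otimes V)$. In degree $c$ it gives a map $F_c\to S^{c-1}V\otimes V$ with

$$(\operatorname{ad}x)^{c-1}y\longmapsto x^{c-1}\otimes y-x^{c-2}y\otimes x .$$

Set $\omega(x;y)=P_\xi(x)\big(s(x)t(y)-t(x)s(y)\big)$, and consider the linear form on $S^{c-1}V\otimes V$ with value $\omega(x;y)$ at $x^{c-1}\otimes y$. Differentiating $\omega(x;x)=0$ shows that its value at $x^{c-2}y\otimes x$ is $-\omega(x;y)/(c-1)$. Pulling back and rescaling, we obtain $\lambda_\xi$ with

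$$\lambda_\xi\big((\operatorname{ad}x)^{c-1}y\big)=P_\xi(x)\big(s(x)t(y)-t(x)s(y)\big).\tag{5.2}$$

The construction is equivariant in $\omega$, which gives (i). Every monomial of $P_\xi$ is divisible by the fourth power of each coordinate, which gives (iv).

Up to a scalar, $P_\xi$ is the greatest common divisor of the polynomials (5.2) in $x$, as $y$ varies. Moreover, $\ell_j$ is its only irreducible complex factor with multiplicity between $j(d+1)$ and $j(d+1)+d$. In (iii), each $\ell_j\circ g$ is therefore proportional to $\ell_j$, which is the claim.

In (ii), $P_\xi\circ g^{-1}$ is proportional to a rational polynomial. By Galois invariance, each $\ell_j\circ g^{-1}$ is proportional to a rational form. The first $N+2$ of these conditions say that $g^{-1}$ is a diagonal matrix times a rational one. The last says that the final two diagonal entries have a rational ratio, so that we may take them equal. $\square$

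For a subspace $E\subset W$, write $\lambda_E$ for its image and $E^\perp\subset F_c$ for the annihilator of $\lambda_E$. We define

$$G_E=F/E^\perp .$$

Let $H$ have class at most $c$. Homomorphisms $\pi:F\to H$ correspond to linear maps $V\to H$. Let $\Lambda(\pi)$ be the space of linear forms on $F_c$ which vanish on $F_c\cap\ker\pi$. Then $\pi$ factors through $G_E$ if and only if $\Lambda(\pi)\subset\lambda_E$.

We write $\pi\equiv\pi'$ when two homomorphisms agree modulo $[H,H]$. In that case they coincide on $F_c$.

**5.2. Lemma.** *Let $H$ be equipped with a $\mathbf Q$-form, and let $\pi:F\to H$ be an epimorphism with $0\neq\Lambda(\pi)\subset\lambda_E$. Then there are a rational epimorphism $\pi_0:F\to H$, a rational subspace $S\ne0$ of $W$, and $\rho\in\mathbf R^*$, $\tau\in T$, such that*

$$\pi\equiv\pi_0\circ\rho\delta(\tau),\qquad\Lambda(\pi_0)=\lambda_S,\qquad\Lambda(\pi)=\lambda_{\tau S}.$$

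*Proof.* Perturb $\pi$ to a rational epimorphism $\pi_0$. Two linear surjections $V\to H/[H,H]$ differ by an element of $GL(V)$. Hence $\pi\equiv\pi_0\circ g$ for some $g$, and $\Lambda(\pi)=\Lambda(\pi_0)\circ g$.

As $\Lambda(\pi_0)$ is rational, Lemma 5.1.ii gives $g=\rho h\delta(\tau)$. Replace $\pi_0$ by $\pi_0\circ h$ and use Lemma 5.1.i. $\square$

For a subspace $S\subset W$, set $T_S=\{\tau\in T\mid\tau S\subset E\}$.

**5.3. Proposition.** *Suppose that $E$ is rational.*

*(i) If rational points are dense in $T_S$ for every rational subspace $S\ne0$, then $\mathcal L(G_E)$ is dense in $\mathcal K(G_E)$.*

*(ii) If $\mathcal L(G_E)$ is dense in $\mathcal K(G_E)$ and $S$ is a rational line, then those $\tau\in T_S$ for which $\tau^{-1}E$ is rational are dense in $T_S$.*

*Proof.* (i) A cocompact closed subgroup is given by an epimorphism $\pi:G_E\to H$ and a lattice in $H$. By Theorem 1.3.i, it suffices to approximate $\pi$ by homomorphisms which are rational for the standard $\mathbf Q$-form; they will be onto if they are close enough.

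If $H$ has class less than $c$, any rational linear map $V\to H$ close to $\pi|_V$ will do. Otherwise, apply Lemma 5.2, and approximate $(\rho,\tau)$ by a rational point $(\rho',\tau')$ of $\mathbf R^*\times T_S$. There is a rational $\pi':F\to H$ close to $\pi$ with $\pi'\equiv\pi_0\circ\rho'\delta(\tau')$. Since $\Lambda(\pi')=\lambda_{\tau'S}\subset\lambda_E$, it factors through $G_E$.

(ii) Let $\pi_0:F\to H=F/S^\perp$ be the quotient map, and let $\Gamma$ be a lattice in the standard $\mathbf Q$-form of $H$. For $\tau\in T_S$, the map $\pi=\pi_0\circ\delta(\tau)$ factors through $G_E$. By Theorem 1.3.i, it is a limit of epimorphisms $\pi_j$, each rational for some $\mathbf Q$-form of $G_E$.

Write $\pi_j\equiv\pi_0\circ g_j$, so that $g_j\to\delta(\tau)$. By Lemma 5.1.iii, $g_j=\rho_j\delta(\tau_j)$ with $\tau_j\in T_S$ and $\tau_j\to\tau$.

The $j$-th $\mathbf Q$-form projects to $g_j^{-1}V_{\mathbf Q}$ in $V=G_E/[G_E,G_E]$. The kernel $E^\perp$ of the bracket map $F_c\to G_E$ is rational for this structure on $V$. This means that $\lambda_E\circ g_j^{-1}$, and hence $\tau_j^{-1}E$, is rational. $\square$

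## 6. The closure of the space of lattices

### 6.I. Realising a family of varieties

Let $Y\subset\mathbf R^m\smallsetminus\{0\}$ be the set of non-zero common zeros of rational forms $\Phi_1,\dots,\Phi_r$, all of degree $D\ge1$. We assume:

**(6.a)** $Y$ is not contained in a line, and the coordinates of each point of $Y$ are non-zero and of the same sign.

Let $\operatorname{pr}:\mathbf R^m\to\mathbf R^l$ be the projection on the first $l$ coordinates. For $b\in\mathbf Q^l\smallsetminus\{0\}$, set $Y_b=\{y\in Y\mid\operatorname{pr}(y)\in\mathbf Rb\}$.

**6.1. Proposition.** *From the forms $\Phi_i$ one can compute $T$, $W$ and a rational subspace $E$, such that $\mathcal L(G_E)$ is dense in $\mathcal K(G_E)$ if and only if rational points are dense in every $Y_b$.*

Set $N=m(m+1)/2$, and define an injection $\iota:\mathbf R^m\to\mathbf R^N$ by $\iota(y)=(y_i+y_j)_{i\le j}$. Let $I$ be its image. The torus $T=(\mathbf R^*)^N$ acts diagonally on $\mathbf R^N$.

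**6.2. Lemma.** *If $I_0\subset I$ is a subspace of dimension at least 2 and $\tau I_0\subset I$, then $\tau$ acts on $I_0$ as a scalar.*

*Proof.* Take independent $\iota(y),\iota(z)\in I_0$, and write $\tau\iota(y)=\iota(y')$ and $\tau\iota(z)=\iota(z')$. Consider the quadratic form

$$\ell\longmapsto\ell(y')\ell(z)-\ell(y)\ell(z')$$

on the dual of $\mathbf R^m$. It vanishes at every sum of two coordinate forms, distinct or not, so it is zero. Thus $y'z=yz'$ in the symmetric algebra. Unique factorisation gives $y'=\mu y$ and $z'=\mu z$ for a common $\mu$. $\square$

*Proof of Proposition 6.1.* Let $W=S^D\mathbf R^N\otimes\mathbf R^l$, with $T$ acting on the first factor. Polynomials of bidegree $(D,1)$ in $(y,b)$ are linear forms on $S^D\mathbf R^m\otimes\mathbf R^l$, and their values at $y^D\otimes b$ are given by evaluation. Let $E$ be the image under $S^D\iota\otimes1$ of the common kernel of

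$$\Phi_i(y)\,b_j\qquad\text{and}\qquad y_h^{D-1}(y_ib_j-y_jb_i)\quad(h\le m;\ i,j\le l).$$

For non-zero real vectors $y$ and $b$, we have

$$\iota(y)^D\otimes b\in E\iff y\in Y\ \text{ and }\ \operatorname{pr}(y)\in\mathbf Rb.\tag{6.1}$$

For a subspace $S\subset W$, let $\operatorname{supp}S$ be the smallest subspace $J\subset\mathbf R^N$ with $S\subset S^DJ\otimes\mathbf R^l$. It depends equivariantly on $S$, and it is rational if $S$ is. Let $S\ne0$ be rational, and suppose that $\tau_0\in T_S$. We distinguish two cases.

*First case: $\dim\operatorname{supp}S\ge2$.* If $\tau\operatorname{supp}S\subset I$, then $\tau\tau_0^{-1}$ is scalar on $\tau_0\operatorname{supp}S$ by Lemma 6.2, so that $\tau S=\tau_0S\subset E$. Hence

$$T_S=\{\tau\in T\mid\tau\operatorname{supp}S\subset I\}.$$

This is an open subset of a rational linear subspace, and its rational points are dense.

*Second case: $\operatorname{supp}S=\mathbf R\sigma$, with $\sigma$ rational.* By (6.1) and (6.a), $S$ is the line spanned by $\sigma^D\otimes b$ for some rational $b$, and $\sigma$ has no zero coordinate. The map $\tau\mapsto\iota^{-1}(\tau\sigma)$ is a homeomorphism $T_S\to Y_b$, under which rational points correspond.

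By Proposition 5.3.i, density in every $Y_b$ therefore implies density of the lattices.

Conversely, suppose that $\mathcal L(G_E)$ is dense in $\mathcal K(G_E)$. We claim that if $\tau^{-1}E$ is rational, then $\tau$ is a real multiple of a rational point. Indeed, the first case applies to $S'=\tau^{-1}E$, because $\operatorname{supp}E$ contains $\iota(Y)$. It provides a rational $\tau'\in T_{S'}$, and $\tau'\tau^{-1}$ is scalar on $\operatorname{supp}E$. This space contains a vector with no zero coordinate, which proves the claim.

Now apply Proposition 5.3.ii to the line spanned by $(1,\dots,1)^D\otimes b$. It shows that real multiples of rational points are dense in $Y_b$. As $Y_b$ is a cone, its rational points are dense. $\square$

### 6.II. A family of varieties which recognises the integers

The use of traces of norm-one quaternions to detect integrality is due to Poonen [Poone–09], and Koenigsmann developed it to show that $\mathbf Q\smallsetminus\mathbf Z$ is Diophantine [Koeni–16]. We adapt their ideas to a property considered by Mazur [Mazur–92], the density of rational points among real points. For the facts used on quaternion algebras, see [Voigh–21].

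Let $f\in\mathbf Z[x_1,\dots,x_n]$. We introduce auxiliary variables $\alpha,\beta,\gamma_0,\dots,\gamma_n$ and, for each $\eta$ in this list, seven further auxiliary variables $s_\eta,u_\eta,v_\eta,w_\eta,u'_\eta,v'_\eta,w'_\eta$. Set $q(u,v,w)=\alpha u^2+\beta v^2-\alpha\beta w^2$, and consider the equations

$$f(x)=0,\qquad 2\alpha\beta(\gamma_0+\gamma_1x_1+\dots+\gamma_nx_n)=1,\tag{6.2}$$

$$s_\eta^2-4=q(u_\eta,v_\eta,w_\eta),\qquad(\eta-s_\eta)^2-4=q(u'_\eta,v'_\eta,w'_\eta).\tag{6.3}$$

Multiply each equation by the product of all the auxiliary variables, and let $X\subset\mathbf R^n\times\mathbf R^M$ be the resulting algebraic set. Its fibre $X_x\subset\mathbf R^M$ is the union of the coordinate hyperplanes and of the set of solutions of (6.2) and (6.3).

**6.3. Lemma.** *Let $p$ be a prime and $\eta\in\mathbf Z_p$. The set of $s\in\mathbf Q_p$ for which neither $s^2-4$ nor $(\eta-s)^2-4$ is a square is open and non-empty.*

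*Proof.* The set $O$ of those $s$ for which $s^2-4$ is not a square is open. Let $A\subset\mathbf F_p$ be the set of $a$ for which $X^2-aX+1$ is irreducible. Then $|A|=(p-1)/2$ for odd $p$, and $A=\{1\}$ for $p=2$.

The set $O$ contains all lifts of $A$ to $\mathbf Z_p$. It also contains $\pm(2+p^3)$, where $s^2-4$ has odd valuation. Since $|A|+|A\cup\{\pm2\}|>p$, there is $s\in O\cap\mathbf Z_p$ such that $\eta-s$ reduces into $A$. $\square$

**6.4. Proposition.** *Let $x\in\mathbf Q^n$. Rational points fail to be dense in $X_x$ if and only if $x\in\mathbf Z^n$ and $f(x)=0$.*

*Proof.* Rational points are dense in the coordinate hyperplanes. So we may assume that $f(x)=0$, and consider only the open subset $X_x^*$ where no coordinate vanishes.

*Suppose first that $x\in\mathbf Z^n$.* There is a point of $X_x^*$ with $\alpha=\beta=-1$. Indeed, take $\gamma_1,\dots,\gamma_n$ small and non-zero, $\gamma_0$ close to $1/2$, and $s_\eta=\eta/2$; then both sides of (6.3) can be made equal negative numbers.

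We claim that no rational point of $X_x^*$ has $\alpha,\beta<0$. At such a point, the quaternion algebra $(\alpha,\beta)_{\mathbf Q}$ would be ramified at infinity, hence at some prime $p$ by Hilbert reciprocity. By (6.3), $s_\eta$ and $\eta-s_\eta$ are reduced traces of quaternions of reduced norm 1. These are integral in the $p$-adic division algebra, so every $\eta$ lies in $\mathbf Z_p$. By (6.2), $2\alpha\beta$ is then a $p$-adic unit. But if $p$ is odd and $\alpha,\beta$ are units, the algebra splits at $p$. This contradiction proves the claim.

*Suppose now that $\operatorname{ord}_p(x_j)<0$ for some $p$ and $j$.* Fix a point of $X_x^*$. Near it, the equations express $\gamma_0$ and the $u_\eta,u'_\eta$ as continuous functions of the other variables, which can be perturbed freely. We make the coordinates rational in three steps.

*Step one.* There are integers $\alpha_0,\beta_0$, with the signs of $\alpha,\beta$, such that $\operatorname{ord}_p(2\alpha_0\beta_0)\le1$ and $(\alpha_0,\beta_0)_{\mathbf Q}$ splits at all primes other than $p$. If $\alpha$ or $\beta$ is positive, take $(\pm1,\pm1)$. If both are negative, take

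- $(-1,-1)$ when $p=2$;
- $(-1,-p)$ when $p\equiv3\pmod 4$;
- $(-p',-p)$ when $p\equiv1\pmod4$, where $p'\equiv3\pmod4$ is a prime which is not a square modulo $p$.

Multiplying $\alpha_0,\beta_0$ by squares of rational $p$-adic units, we obtain values of $\alpha,\beta$ in $\mathbf Q\cap\mathbf Z_p$ which have the same two properties and are close to the given ones.

*Step two.* The number $1/(2\alpha\beta x_j)$ lies in $\mathbf Z_p$. So (6.2) has a solution $(\gamma_i)$ in $\mathbf Z_p$, in which only $\gamma_j$ is non-zero. By weak approximation, it has a solution in $\mathbf Q\cap\mathbf Z_p$ close to the given real one. By Lemma 6.3, we can then choose rational $s_\eta$, close to the given values, for which the left-hand sides of (6.3) are non-squares in $\mathbf Q_p$.

*Step three.* Each equation (6.3) is now a smooth quadric over $\mathbf Q$, with a real point close to the given one. It has points at the primes where the algebra splits, since $q$ is isotropic there. If the algebra is ramified at $p$, the quadric has a $p$-adic point too, because every quadratic extension of $\mathbf Q_p$ embeds in the division algebra. By the Hasse–Minkowski theorem, it has a rational point. Projection from this point shows that its rational points are dense among its real points. $\square$

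### 6.III. Proof of Theorem 1.4

Embed $\mathbf R^n\times\mathbf R^M$ in $\mathbf S^n\times\mathbf S^M$ by inverse stereographic projections, and set

$$\widehat X=X\cup(\{\infty\}\times\mathbf S^M)\cup(\mathbf S^n\times\{\infty\}).$$

This set is defined by the equations of the two spheres, together with those of $X$ multiplied by high powers of the stereographic denominators. Its fibres over the rational points of $\mathbf S^n$ are $\mathbf S^M$ and the sets $X_x\cup\{\infty\}$ for $x\in\mathbf Q^n$.

Translate $\widehat X$ by $(2,\dots,2)$, and homogenise the equations with a new first coordinate. Bring them to a common degree by multiplying each by all monomials of the appropriate degree. The equations of the spheres exclude real points at infinity, so the resulting cone $Y$ satisfies (6.a).

Let $\operatorname{pr}$ retain the new coordinate and those of $\mathbf S^n$. The non-empty $Y_b$ are then the cones over the fibres just listed. Set $G_f=G_E$. By Propositions 6.1 and 6.4, conditions (i) and (iii) are equivalent.

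Condition (i) implies (ii), because $\mathcal K(G_f)$ is open. For the converse, note that $G_f$ is graded. Its dilations $h_\varepsilon$ preserve the closure of $\mathcal L(G_f)$, and $h_\varepsilon(C)\to G_f$ as $\varepsilon\to0$ for every cocompact $C$.

Finally, $\dim G_f$ is bounded in terms of $n$ and $\deg f$. By the theorem of Davis, Putnam, Robinson and Matiyasevich [Davis–73], there is a single polynomial $f(a,x)$ for which the set of integers $a$ such that $f(a,\cdot)$ has an integral zero is not computable. This gives the last assertions. $\square$

## 7. On the global structure of the space $\mathcal C(G)$

### 7.I. The criterion for connectedness

We prove Theorem 1.3.ii.

Suppose first that no deformation class of positive rank is compact. In a connected component of $\mathcal C(G)$, choose $C$ of minimal rank. The closure of its class lies in the same component, so the class is closed by Corollary 4.2. Hence $C$ has rank 0, that is, $C$ is connected.

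If $C\ne\{e\}$, choose a non-zero homomorphism $\varphi:C\to\mathbf R$. The groups $\varphi^{-1}(t\mathbf Z)$, for $0<t<\infty$, join $C$ to $\ker\varphi$. By induction on the dimension, the component contains $\{e\}$. Thus $\mathcal C(G)$ is connected.

Suppose now that $C$ has positive rank and that its class is compact. Let $H,\Gamma$ be as in (1.1), and let $\mathcal E_0\subset\mathcal E(G,H)$ be the component which defines the class.

**7.1. Lemma.** *Let $(L,\pi)\in\mathcal E_0$.*

*(i) If $y\in G$ normalises $L$ and $\pi(yxy^{-1})=\pi(x)$ for all $x\in L$, then $y\in L$.*

*(ii) We have $\ker\pi\subset[L,L]$.*

*Proof.* If either claim fails, we produce a path in the class whose limit has smaller rank.

(i) The one-parameter group through $y$ has the same properties as $y$, since they are polynomial conditions satisfied by all powers of $y$. If $y\notin L$, this group and $L$ generate a group whose quotient by $\ker\pi$ is $H\times\mathbf R$. Choose $\varphi:H\to\mathbf R$ with $\varphi(\Gamma)=\mathbf Z$. The inverse images of the graphs of $t\varphi|_\Gamma$ belong to the class, and they converge to $\pi^{-1}(\Gamma\cap\ker\varphi)$ as $t\to\infty$.

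(ii) Otherwise, some homomorphism $\psi:L\to\mathbf R$ is non-zero on $\ker\pi$. Choose $w\ne e$ central in $\Gamma$, and set $\pi_t(x)=\pi(x)w^{t\psi(x)}$. These are epimorphisms, and $\pi_t^{-1}(\Gamma)\to\pi^{-1}(\Gamma w^{\mathbf R})$ as $t\to\infty$. $\square$

Say that $B\in\mathcal C(G)$ *covers* $(L,\pi)\in\mathcal E_0$ if $\pi(B\cap L)=\Gamma$. This depends only on $B$ and on the subgroup $\pi^{-1}(\Gamma)$.

**7.2. Lemma.** *For $(L,\pi)$ in a compact subset of $\mathcal E_0$, there are a ball $U$ and $\varepsilon>0$, independent of $(L,\pi)$, with the following properties. If $B$ covers $(L,\pi)$ and $\Delta=B\cap L$, then*

*(i) $L=\Delta(U\cap L)$, and $\Delta$ is generated by $\Delta\cap UU^{-1}$;*

*(ii) the elements of $B$ of norm less than $\varepsilon$ lie in $\ker\pi$.*

*Proof.* Lift generators of $\Gamma$ to elements of $L$ of bounded norm. By Lemma 7.1.ii, these lifts generate the Lie algebra $L$ and lie in $\Delta[L,L]$. Lemma 3.1 gives (i).

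Let $x\in B\smallsetminus\ker\pi$ be small. As long as possible, replace $x$ by its commutator with an element of $\Delta\cap UU^{-1}$, chosen so that the result is not in $\ker\pi$. This stops after at most $\dim G$ steps. We obtain $y\in B\smallsetminus\ker\pi$, still small, whose commutators with these generators all lie in $\ker\pi$.

Then $y\Delta y^{-1}\subset L$, so $y$ normalises $L$. The identity $\pi(y\cdot y^{-1})=\pi$ holds on $\Delta$, hence on $L$. By Lemma 7.1.i, $y\in\Delta$. But then $\pi(y)$ is a small element of $\Gamma$, so it is trivial. This is a contradiction. $\square$

Let $\mathcal U$ be the set of closed subgroups which cover some point of $\mathcal E_0$. It contains $C$ and not $\{e\}$. It remains to show that it is open and closed.

*The set $\mathcal U$ is open.* Let $B$ cover $(L,\pi)$, and write $B=\pi'^{-1}(\Gamma')$ as in (1.1), with hull $L'$. By Lemma 7.2, $B^0\subset\ker\pi$ and $L\subset L'$. So $L=\pi'^{-1}(H_1)$ for $H_1=\pi'(L)$, and $\pi=\theta\pi'$ on $L$ for some $\theta:H_1\to H$. We have $\theta(\Gamma'\cap H_1)=\Gamma$.

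If $B_j\to B$, let $(L'_j,\pi'_j)$ be given by Proposition 4.1. Then $B_j$ covers the pair $\big((\pi'_j)^{-1}(H_1),\theta\pi'_j\big)$, which converges to $(L,\pi)$ by (3.1).

*The set $\mathcal U$ is closed.* Let $B_j\to B$, where $B_j$ covers $(L_j,\pi_j)$. By compactness of the class and Corollary 4.2, we may assume that $(L_j,\pi_j)\to(L,\pi)\in\mathcal E_0$. We may also assume that $\Delta_j=B_j\cap L_j$ converges to a subgroup $\Delta$ of $B\cap L$.

By Lemma 7.2.i, $\Delta$ is cocompact in $L$. The generating sets $\pi_j(\Delta_j\cap UU^{-1})$ of $\Gamma$ lie in a fixed finite set, so they are constant along a subsequence. Hence $\pi(\Delta)=\Gamma$. By Lemma 7.2.ii, $\Delta$ contains all small elements of $B$. So it is open and cocompact in $B\cap L$, hence of finite index.

Let $x\in B\cap L$, and choose $n\ge1$ with $x^n\in\Delta$. Take $x_j\in B_j$ and $y_j\in\Delta_j$ converging to $x$ and $x^n$. For large $j$, the small element $y_j^{-1}x_j^n$ lies in $\ker\pi_j$. Thus $x_j^n\in L_j$, whence $x_j\in L_j$, and $\pi(x)=\lim\pi_j(x_j)\in\Gamma$. Therefore $B$ covers $(L,\pi)$.

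The proof of Theorem 1.3 is complete. $\square$

### 7.II. Proof of Theorem 1.5

We destroy the dilations of a group $G_E$ by means of one inhomogeneous relation. Nilpotent Lie algebras without dilations go back to Dixmier and Lister [DixLi–57]. We claim no novelty for the observation that their lattices can disconnect a Chabauty space; the point here is to control all closed subgroups at once.

By introducing new variables, rewrite $f=0$ as a system in $t_0,\dots,t_m$ consisting of the equation $t_0=1$, homogeneous linear equations, and $N\ge1$ equations of the form $t_l=t_it_j$. Let $W=\mathbf R^{m+1}\oplus(\mathbf R^2)^N$. The torus $T$ acts trivially on the first summand, and by the scalar $\tau_\nu$ on the $\nu$-th plane. For $t\in\mathbf R^{m+1}$, set

$$\xi(t)=\Big(t\,;\ \big(t_j+\sqrt2\,t_0,\ t_l+\sqrt2\,t_i\big)_{\nu}\Big),$$

where $t_l=t_it_j$ is the $\nu$-th equation. Let $E$ be the set of the $\xi(t)$, for real $t$ satisfying the homogeneous linear equations.

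If $t$ is rational and $t_0=1$, then

$$\frac{t_l+\sqrt2\,t_i}{t_j+\sqrt2}\in\mathbf Q\iff t_l=t_it_j .\tag{7.1}$$

With the notation of Section 5, choose a rational $z\in F_c$ such that $\lambda_\xi(z)$ is the first coordinate of $\xi$, for all $\xi\in W$. Set $r=(\operatorname{ad}e_1)^{c-2}e_2$. By Lemma 5.1.iv, all the elements $(\operatorname{ad}e_i)^{c-2}y$ with $y\in V$ are central in $G_E$. We define

$$G=G'_f=G_E/\mathbf R(r-z).$$

**7.3. Proposition.** *If $f$ has a rational zero, then $\mathcal C(G)$ is disconnected.*

*Proof.* Let $t$ be a rational solution of the system. By (7.1), $\xi(t)=\tau\sigma$ with $\sigma$ rational and $\tau\in T$. No block of $\sigma$ is zero, so $\tau$ is the only element of $T$ which maps $\sigma$ into $E$. Consider the rational quotient

$$\pi_0:F\longrightarrow H=F\big/\big(\ker\lambda_\sigma+\mathbf R(r-z)\big).$$

Here $\pi_0(r)=\pi_0(z)\ne0$.

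Let $A$ be the unipotent group of those automorphisms of $F$ which are trivial modulo $[F,F]$. Each $\varphi\in A$ fixes $F_c$ pointwise. Moreover, $\varphi(r)-r$ is a combination of brackets of length $c$ in which $e_1$ occurs at least $c-3$ times, so it lies in $\ker\lambda_\sigma$. Hence $\varphi$ induces an automorphism $\bar\varphi$ of $H$. It follows that every epimorphism $F\to H$ has the form $\bar\varphi\circ\pi_0\circ g$, with $\varphi\in A$ and $g\in GL(V)$.

By Lemma 5.1.iii, this epimorphism kills $E^\perp$ exactly when $g=\rho\delta(\tau)$ for some $\rho\in\mathbf R^*$. We have $\delta(\tau)r=\kappa r$ with $\kappa\ne0$, and then

$$\pi_0g(r-z)=\big(\rho^{c-1}\kappa-\rho^c\chi(\tau)\big)\,\pi_0(z).$$

This vanishes for exactly one $\rho\in\mathbf R^*$. So the epimorphisms $G\to H$ form a single $A$-orbit.

Choose a lattice $\Gamma$ in the standard $\mathbf Q$-form of $H$ which is also an additive lattice, for instance a sufficiently divisible multiple of the $\mathbf Z$-span of a rational basis. Its stabiliser in $A$ contains an arithmetic subgroup, which is cocompact because $A$ is unipotent. Hence the inverse image of $\Gamma$ in $G$ has a compact deformation class, and Theorem 1.3.ii applies. $\square$

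**7.4. Proposition.** *If $\mathcal C(G)$ is disconnected, then $f$ has a rational zero.*

*Proof.* By Theorem 1.3.ii, some $C=\pi^{-1}(\Gamma)$ of positive rank, with hull $L$, has a compact class.

*First step: $L=G$.* Otherwise, $L$ lies in the kernel $M$ of a non-zero homomorphism $G\to\mathbf R$. Choose $e_i\notin M$, and set $K=V\cap M$. Map $F$ to the Lie algebra

$$\mathbf RX\ltimes\big(\mathbf R[X]/(X^{c-1})\otimes K\big)$$

by $e_i\mapsto X$ and $y\mapsto1\otimes y$ for $y\in K$. This map kills $F_c$ and sends $r$ into the central subspace $X^{c-2}\otimes K$. Dividing by the image of $r$, we obtain a quotient of $G$ in which $M$ has abelian image.

Since $\dim K\ge2$, some element $y_0=(\operatorname{ad}e_i)^{c-2}y$ with $y\in K$ survives in this quotient. Thus $y_0$ is central in $G$ and does not lie in $[M,M]$. By Lemma 7.1, $y_0\in L$ and $\pi(y_0)\notin[H,H]$. Therefore $H$ has a direct factor $\mathbf R$.

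Contracting this factor gives subgroups $\pi^{-1}(\Gamma_\varepsilon)$ in the class of $C$, where the covolume of $\Gamma_\varepsilon$ tends to 0. By compactness of the class, a subsequence of the $\Gamma_\varepsilon$ converges to a discrete subgroup of $H$. This subsequence is eventually uniformly discrete, so its covolumes are bounded below. This is a contradiction.

*Second step: $\pi(z)\ne0$.* Otherwise, $\pi$ factors through the graded algebra $G_E/(\mathbf Rr+\mathbf Rz)$. Its dilations give a path in the class of $C$ which converges to $G$, a subgroup of rank 0. This contradicts compactness.

*Third step.* Now $H$ has class $c$, and it has the $\mathbf Q$-form spanned by $\Gamma$. Apply Lemma 5.2 to the composition $F\to G\to H$. Since $\pi(z)\ne0$, there are a rational $\sigma\in W$ and $\tau\in T$ with $\tau\sigma\in E$ and $\lambda_{\tau\sigma}(z)\ne0$.

After rescaling $\sigma$, we have $\tau\sigma=\xi(t)$ with $t$ rational and $t_0=1$. Each block of $\xi(t)$ is proportional to a rational vector. By (7.1), $t$ solves the system, and $f$ has a rational zero. $\square$

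This completes the proof of Theorem 1.5.
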